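\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\lap}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $p$-obstacle problem at critical points]{The free boundary in the obstacle problem for the $p$-Laplacian at critical points of the obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary in the $p$-obstacle problem near points where the gradient of the obstacle vanishes and the equation degenerates. For $C^{2,1}$ obstacles satisfying the natural concavity condition, we prove that the free boundary has locally finite $(n-1)$-dimensional Hausdorff measure. This holds in every dimension when $1<p\leq 8$, and for all $p$ in the plane. In these cases it answers a question of Figalli, Krummel and Ros-Oton. In the plane we also find a monotonicity formula. It implies that at a non-degenerate critical point of the obstacle the solution has a unique blow-up, which is homogeneous of degree two. The free boundary is then tangent to finitely many rays, and at an umbilic maximum of the obstacle the angles are explicit.
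\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem formulation}
Let $1<p<\infty$, $n\geq 2$ and $\phi\in C^{2,1}(\overline{B_1})$. A solution of the $p$-obstacle problem is a function $u\in W^{1,p}(B_1)$ such that
$$
u\geq \phi,\qquad \lap_p u\leq 0\ \text{ in } B_1,\qquad \lap_p u=0\ \text{ in }\{u>\phi\},
$$
where $\lap_p u=\div(|\nabla u|^{p-2}\nabla u)$. We write
$$
\Omega=\{u>\phi\},\qquad \Lambda=\{u=\phi\},\qquad \Gamma=\dd\Omega\cap B_1,
$$
and $A(\xi)=I+(p-2)\,\xi\otimes\xi/|\xi|^2$. The natural concavity condition, introduced in \cite{FKR17}, is that $\phi$ is not constant and
\begin{equation}\label{conc}
A(\nabla\phi):D^2\phi\leq -c_0<0\qquad\text{wherever }\nabla\phi\neq 0 .
\end{equation}

On $\Gamma$ we have $\nabla u=\nabla \phi$. Where this vector is not zero the problem is uniformly elliptic and the classical theory describes $\Gamma$. Our subject is the remaining points, and we prove two results about them.

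The first (Theorem \ref{thm:measure}) is that \eqref{conc} implies
$$
\HH^{n-1}(\Gamma\cap K)<\infty\qquad\text{for every compact }K\subset B_1,
$$
provided that $1<p\leq 8$, or $n=2$, or $D^2\phi$ has rank at least two at the critical points of $\phi$ on $\Gamma$.

The second (Theorem \ref{thm:unique}) concerns $n=2$ and all $p$. At a free boundary point which is a non-degenerate critical point of $\phi$, the quadratic rescalings of $u$ converge to a single homogeneous solution. As a consequence we obtain the asymptotic shape of $\Gamma$. For example, let $1<p<2$ and let the point be a maximum of $\phi$ at which $D^2\phi$ is a multiple of the identity. Then either it is an isolated contact point, or the blow-up touches its obstacle exactly on a sector of opening $2\pi\sqrt{(p-1)/(2p)}$.

We do not settle every case. Finiteness of the measure remains open when $n\geq 3$, $p>8$ and the Hessian has rank one. We also do not treat blow-ups in the plane when the Hessian is degenerate.

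\subsection{Known results}
For $p=2$ the regularity of the free boundary is due to Caffarelli \cite{Caf77}, and its measure was estimated in \cite{BK74} and \cite{Caf81}. For general $p$, solutions are $C^{1,\alpha}$, see \cite{Lin88} and \cite{CL91}. Andersson, Lindgren and Shahgholian \cite{ALS15} proved that $u-\phi$ grows at most quadratically from every free boundary point. They also proved porosity of $\Gamma$ when $p>2$ and $\lap_p\phi<0$.

Figalli, Krummel and Ros-Oton \cite{FKR17} showed under \eqref{conc} that $\Gamma$ is porous and countably rectifiable. They asked whether it has finite $\HH^{n-1}$ measure near the critical points of $\phi$. They work with $C^2$ obstacles; we assume $C^{2,1}$, which is the regularity that the classical measure estimate uses. For $\phi=-|x|^2$ in the plane they constructed homogeneous solutions whose free boundaries have a corner. To our knowledge it was not known whether blow-ups are homogeneous or unique, and hence whether these examples describe general solutions.

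The equation $\lap_pu=\chi_{\{u>0\}}$ has a different scaling. Its free boundary is studied in \cite{KKPS00}, \cite{LS03}, \cite{CLRT14} and \cite{And16}, and we do not consider it here.

\subsection{Main idea}
At a free boundary point where $|\nabla\phi|=\ell$, the classical theory applies in a ball of radius comparable to $\ell$. To bound the measure of $\Gamma$ one has to count such balls. For the model obstacle $-x_n^2/2$ the trivial count diverges logarithmically, because $\Gamma$ might reappear at every scale on its way down to $\{x_n=0\}$. We exclude this with a scale invariant vector field. It is essentially constant on $\Lambda$, and its divergence in $\Omega$ is positive and of size $1/|x_n|$ near $\Gamma$. For $2\leq p\leq 8$ the field combines the flux, the energy-momentum tensor and Hardy's identity, in the spirit of the frequency computation for harmonic functions. In the other cases it is built on the second order identity used for Hessian estimates in \cite{DPZZ20} and \cite{Sar22}.

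In the plane, the hodograph transformation makes the equation linear, as in \cite{IM89}. The gradient map folds along $\Gamma$ and need not be injective, but its multiplicity is bounded. This is enough to carry a formula of the type found by Weiss \cite{Wei99} back to the physical plane. A formula of Almgren type for planar $p$-harmonic functions appears in \cite{Zha26}. Uniqueness then follows by the \L ojasiewicz--Simon scheme \cite{Sim83}; see \cite{CSV20} for its use with an obstacle. Here the required inequality reduces to one for an analytic function of two variables.

Standard facts are collected in the Appendix. Constants may depend on $n$, $p$, $\phi$ and $u$.

\section{The measure of the free boundary}

\begin{thm}\label{thm:measure}
Let $u$ be a solution of the $p$-obstacle problem in $B_1\subset\R^n$, with an obstacle $\phi\in C^{2,1}(\overline{B_1})$ satisfying \eqref{conc}. Assume that one of the following holds:
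\begin{enumerate}
\item[(a)] $1<p\leq 8$;
\item[(b)] $n=2$;
\item[(c)] $D^2\phi$ has rank at least two at every point of $\Gamma\cap\{\nabla\phi=0\}$.
\end{enumerate}
Then $\HH^{n-1}(\Gamma\cap K)<\infty$ for every compact set $K\subset B_1$.
\end{thm}

\begin{proof}
The statement is local, so we may work near $0\in\Gamma$. If $\nabla\phi(0)\neq0$, Proposition \ref{prop:classical} applies. Assume that $\nabla\phi(0)=0$.

By \eqref{conc}, $|D^2\phi|\geq c$ on the closure of $\{\nabla\phi\neq0\}$, while $D^2\phi=0$ off this closure. By connectedness the closure is the whole ball, so $D^2\phi(0)\neq0$. After a rotation, and after multiplying $u$ and $\phi$ by a constant, $D^2\phi(0)$ is diagonal and $|\phi_{nn}(0)|=1$. Near the origin the critical set of $\phi$ lies in the $C^{1,1}$ graph $\{\phi_n=0\}$, which has finite measure.

\smallskip
\noindent{\bf Reduction to an integral estimate.} Put $d(x)=\dist(x,\Lambda)$ and
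$$
G=\{x\in\Omega:\ d(x)\leq|\nabla\phi(x)|\leq 4|\nabla u(x)|\}.
$$
Let $y\in\Gamma$ be close to the origin, with $\ell=|\nabla\phi(y)|>0$. By Proposition \ref{prop:classical}, $\Omega\cap B_{\kappa\ell}(y)\subset G$ and
$$
\HH^{n-1}(\Gamma\cap B_{\kappa\ell}(y))\leq C\ell^{n-1}\leq C\int_{G\cap B_{\kappa\ell/5}(y)}\frac{dx}{|\nabla\phi|}.
$$
By Vitali's covering lemma it is enough to find a neighbourhood $U'$ of the origin such that
\begin{equation}\label{goal}
\int_{G\cap U'}\frac{dx}{|\nabla\phi|}<\infty .
\end{equation}
In case (c), two components of $\nabla\phi$ belong to a system of $C^1$ coordinates. Then $1/|\nabla\phi|$ is locally integrable and \eqref{goal} holds. It remains to treat (a) and (b).

\smallskip
\noindent{\bf The obstacle near its critical set.} Let $t=\phi_n(x)$. Then $(x',t)$ are $C^{1,1}$ coordinates near the closure of a small set $U=\{|x'|<r,\ |t|<r\}$. Write
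$$
\nabla\phi=(f(x',t),t),\qquad f_0(x')=f(x',0),\qquad \tau=|t|,\qquad e=\nabla\tau .
$$
The function $f$ is $C^{1,1}$, the field $e$ is Lipschitz on each side of $\{t=0\}$, and $|e|$ is as close to $1$ as we wish if $r$ is small. We claim that
\begin{equation}\label{error}
\mathcal E:=1+\frac{|f_0|}{\tau^2}+\Big|\nabla\Big(\frac{\nabla\phi}{\tau}\Big)\Big|\quad\text{is integrable on }U\cap\{\tau>|f_0|\}.
\end{equation}
Since $|f-tf_t|\leq|f_0|+Ct^2$, we have $\mathcal E\leq C(1+|f_0|\tau^{-2}+|D_{x'}f|\tau^{-1})$. The integral of $|f_0|\tau^{-2}$ over $\{|t|>|f_0|\}$, for fixed $x'$, is at most $2$.

For the last term, let $f_j$ be a component of $f$. On $\{\tau>|f_0|\}$ we have $|f_j|\leq C\tau$, and so $\tau^{-1}\leq C\tau^{-3/4}|f_j|^{-1/4}$. For a cut-off function $\psi(x')$ and a primitive $P$ of $(|\cdot|+\delta)^{-1/2}$ with $P(0)=0$,
$$
\int\psi\,\frac{|\nabla_{x'}f_j|^2}{(|f_j|+\delta)^{1/2}}\,dx'=-\int P(f_j)\div_{x'}(\psi\nabla_{x'}f_j)\,dx'\leq C,
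$$
uniformly in $t$ and $\delta$. By the Cauchy--Schwarz inequality $\int|\nabla_{x'}f_j||f_j|^{-1/4}dx'\leq C$, and \eqref{error} follows.

Let $\bar x$ be the point with coordinates $(x',0)$, and set
$$
\bar\phi(x')=\phi(\bar x),\qquad h(x')=|f_0(x')|+d(\bar x).
$$
Then $\nabla\bar\phi=(f_0,0)$ and $h$ is Lipschitz. Define
$$
\zeta=\frac{\nabla u}{\tau},\qquad \rho=|\zeta|,\qquad z=\frac{2(u-\bar\phi)}{\tau^2}.
$$
On $\Lambda$ we have $\zeta=\nabla\phi/\tau$. There $z$ coincides with the Lipschitz function $2\int_0^1\sigma\,\phi_{nn}(x',\sigma t)^{-1}d\sigma$. Therefore
\begin{equation}\label{oncontact}
\rho\geq1,\qquad |\nabla\zeta|+|\nabla z|+|\nabla e|\leq C\mathcal E\qquad\text{a.e. on }\Lambda\cap\{\tau>0\}.
\end{equation}
In $\{\tau>h\}$ we have $|\nabla\phi|+d\leq C\tau$. Hence, by \eqref{growth},
\begin{equation}\label{bounded}
\rho+|z|\leq C\qquad\text{in }U\cap\{\tau>h\}.
\end{equation}

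Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Take $\eta_0\in C_0^\infty(U)$ equal to $1$ on a neighbourhood $U'$ of the origin. For $\delta>0$ let
$$
\eta=\eta_0\,\chi\Big(\frac{\tau}{h+\delta}\Big).
$$
Then $|\nabla\eta|\leq C/\tau$ on $\{h+\delta\leq\tau\leq2(h+\delta)\}$, and $|\nabla\eta|\leq C$ elsewhere. Integrating first in $t$, we get
\begin{equation}\label{cutoff}
\int\big(|\nabla\eta|+\tau|\nabla\eta|^2\big)\,dx\leq C .
\end{equation}
The main step is to prove, for some $m>0$ and with $C$ independent of $\delta$, that
\begin{equation}\label{key}
\int_\Omega\eta^2\,\frac{\rho^m}{\tau}\,dx\leq C .
\end{equation}
All the estimates below are made on the support of $\eta$, where \eqref{bounded} holds.

\smallskip
\noindent{\bf Case 1: $2\leq p\leq8$.} In $\Omega$, both
$$
\sigma=|\nabla u|^{p-2}\nabla u\qquad\text{and}\qquad \mathsf T=\sigma\otimes\nabla u-\tfrac1p|\nabla u|^pI
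$$
are weakly divergence free. For $\mathsf T$ this follows from inner variations. Consider
$$
V=-\frac{\mathsf Te}{p\,\tau^p}+\frac{2(u-\bar\phi)\,\sigma}{(p+1)\tau^{p+1}}-\frac{|z|^p}{2p}\,e .
$$
This is a $C^1$ function of $(\zeta,z,e)$. By Proposition \ref{prop:classical} it is locally Lipschitz near $\Lambda\cap\{\tau>0\}$, so its divergence has no singular part on $\Gamma$. By \eqref{oncontact}, $|\div V|\leq C\mathcal E$ a.e. on $\Lambda$.

In $\Omega$ we use $\nabla z=2\tau^{-1}(\zeta-ze)+O(\mathcal E)$ and find that $\div V=\tau^{-1}Q+O(\mathcal E)$, where
\begin{align*}
Q={}&\rho^{p-2}(\zeta\cdot e)^2-\tfrac1p\rho^p|e|^2+\tfrac2{p+1}\rho^p-z\rho^{p-2}\zeta\cdot e\\
&+|z|^{p-2}z\,\big(z|e|^2-\zeta\cdot e\big).
\end{align*}
Suppose first that $|e|=1$. If $\rho=0$, then $Q=|z|^p$. If $\rho>0$, put $y=z/\rho$ and $b=\zeta\cdot e/\rho\in[-1,1]$. Then
$$
Q=\rho^p\Big(\frac{p-1}{p(p+1)}+(y-b)\big(|y|^{p-2}y-b\big)\Big).
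$$
We show that the bracket is positive. By symmetry we may take $y\geq0$. For $y\geq1$ both factors in the product are non-negative. For $0\leq y\leq1$,
$$
(y-b)(y^{p-1}-b)\geq-\tfrac14(y-y^{p-1})^2\geq-\tfrac14(y-y^7)^2\geq-9\cdot7^{-7/3}>-\tfrac7{72}.
$$
The last inequality is $648^3<7^{10}$. Moreover $\frac{p-1}{p(p+1)}\geq\frac7{72}$, because $72(p-1)-7p(p+1)=(8-p)(7p-9)\geq0$.

The function $Q$ is continuous, and homogeneous of degree $p$ in $(\zeta,z)$. Thus $Q\geq c(\rho^p+|z|^p)$ for all $e$ with $|e|$ close to $1$. Now use $\int\div(\eta^2V)\,dx=0$. Since $V$ is bounded, \eqref{error} and \eqref{cutoff} give \eqref{key} with $m=p$.

\smallskip
\noindent{\bf Case 2: $p<2$ or $n=2$.} Put $\e=p-1$ and $\e_0=\e(n-2)/(n-1)$. Then $\e_0<\min(2,\e)$. Choose $\lambda\in(\e_0,\min(2,\e))$ so close to the right endpoint that
$$
m:=\frac{\e\lambda}{\e-\lambda}>1 .
$$
Note that $\e(m-\lambda)=m\lambda$.

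Where $s=|\nabla u|>0$, write $\nu=\nabla u/s$ and $M=D^2u$. Decompose $M\nu=\mu\nu+b$ and $\rho e=w\nu+v$, with $b,v\perp\nu$. Let $T$ be the restriction of the quadratic form $M$ to $\nu^\perp$, and let $T^\circ$ be its trace-free part. We take $V=X+Y$, where
\begin{align*}
X&=\tau^{1-m}s^{m-2}(M\nabla u-\lap u\,\nabla u)=\rho^{m-1}\big(b-(\tr T)\nu\big),\\
Y&=\rho^m\big((1-\lambda)(e\cdot\nu)\nu-e\big).
\end{align*}
No third derivatives occur in $\div X$. Indeed, with $k=\tau\rho^{2-m}$,
\begin{align*}
k\div X={}&|T|^2-(\tr T)^2+m\big(|b|^2-\mu\tr T\big)-(m-1)(b\cdot v-w\tr T),\\
k\div Y={}&(1-\lambda)\big(mw(\mu-w)+b\cdot v+w\tr T\big)\\
&-m\big(b\cdot v+\mu w-|v|^2-w^2\big)+O(k).
\end{align*}
Since $u$ is locally $C^{1,1}$ in $\{s>0\}$, these identities hold there in the sense of distributions, by mollification.

On $\Lambda$ we have $|T|+|b|\leq Cs|\nabla\nu|\leq C\tau|\nabla\zeta|$. Hence \eqref{oncontact} gives $|\div V|\leq C\mathcal E$ and $|V|\leq C$ a.e. on $\Lambda$.

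In $\Omega$ the equation reads $\tr T=-\e\mu$, so that $|T|^2-(\tr T)^2=|T^\circ|^2-\e\e_0\mu^2$. Adding the two identities, we obtain $\div V=Q/k+O(1)$ with
$$
Q=|T^\circ|^2+m|b-v|^2+(2-\lambda)\,b\cdot v+m\lambda(\mu-w)^2+\e(\lambda-\e_0)\mu^2 .
$$
As $0<2-\lambda<4m$ and $\lambda>\e_0$, it follows that $Q\geq c(|M|^2+\rho^2)$.

We integrate $\div(\eta^2\chi(s/\delta')V)$, where $0<\delta'<\delta/2$. On $\Lambda\cap\operatorname{supp}\eta$ we have $\chi(s/\delta')=1$. In $\Omega$,
$$
\nabla s\cdot V\geq\rho^{m-1}(|b|^2+\e\mu^2)-C\rho^m(|b|+|\mu|)\geq-C\rho^{m+1}.
$$
So the term in which $\chi(s/\delta')$ is differentiated is at least $-C(\delta')^m\delta^{-m-1}$. Also in $\Omega$,
$$
|\nabla\eta^2\cdot V|\leq\frac c2\,\eta^2\frac{|M|^2}{k}+C\big(\tau|\nabla\eta|^2+|\nabla\eta|\big).
$$
Using \eqref{error} and \eqref{cutoff} and letting $\delta'\to0$, we arrive at \eqref{key}.

\smallskip
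\noindent{\bf Conclusion.} Let $\delta\to0$ in \eqref{key}. On $G$ we have $\rho\geq1/4$ and $|\nabla\phi|\geq\tau$. Hence $1/|\nabla\phi|$ is integrable on $G\cap U'\cap\{\tau>2h\}$.

On $G$ we also have $h\leq|f|+d+C\tau\leq C|\nabla\phi|$. For fixed $x'$, the integral of $1/|\nabla\phi|$ over $G\cap\{|t|\leq2h\}$ is therefore at most $4h\cdot C/h$. This proves \eqref{goal}.
\end{proof}

\section{Blow-ups in the plane}
In this section $n=2$, and \eqref{conc} is not needed. We consider a point $0\in\Gamma$ with
\begin{equation}\label{morse}
\phi(0)=0,\qquad\nabla\phi(0)=0,\qquad\det D^2\phi(0)\neq0 .
\end{equation}
The first condition is only a normalization. Put $\phi_0(x)=\frac12D^2\phi(0)x\cdot x$ and $u_r(x)=u(rx)/r^2$. By \eqref{growth}, $|\nabla u|\leq C|x|$. By Proposition \ref{prop:growth}, the family $u_r$ is precompact in $C^1_{\rm loc}(\R^2)$ as $r\to0$. Its limits, called blow-ups, are global solutions with obstacle $\phi_0$.

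\begin{thm}\label{thm:unique}
Let $n=2$, $1<p<\infty$ and $\phi\in C^{2,1}(\overline{B_1})$, and let $0\in\Gamma$ satisfy \eqref{morse}. Then $u_r$ converges in $C^1_{\rm loc}(\R^2)$, as $r\to0$, to a function $u_0$ which is homogeneous of degree two. If $u_0\equiv0$, the origin is an isolated point of $\Lambda$. Otherwise $|\nabla u|\geq c|x|$ and $u$ is $C^{1,1}$ in a neighbourhood of the origin.
\end{thm}

We may assume that $u$ does not vanish identically near the origin. We write $s=|\nabla u|$ and $M=D^2u$. In $\Omega\cap\{s>0\}$ the equation $A(\nabla u):M=0$ gives
\begin{equation}\label{qc}
c|M|^2\leq-\det M\leq|M|^2 .
\end{equation}

\begin{lem}\label{lem:degree}
There are $r_0>0$ and $N$ with the following properties. The map $\nabla u$ is open in $\Omega\cap B_{r_0}$ and has no zero in $\overline{B_{r_0}}\setminus\{0\}$. Almost every sufficiently small $\xi\in\R^2$ has at most $N$ preimages under $\nabla u$ in $\Omega\cap B_{r_0}$. Moreover, a blow-up which is not identically zero has no critical point other than the origin.
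\end{lem}

\begin{proof}
Let $\nabla\phi$ be injective in $B_{r_1}$. Suppose that $\nabla u$ is constant on a component of $\Omega$ which meets $B_{r_1}$. This component has at most one boundary point in $B_{r_1}$, so it contains $B_{r_1}\setminus\{0\}$ and $u\equiv0$ there. This has been excluded. By Proposition \ref{prop:plane}, $\nabla u$ is open and discrete in $\Omega\cap B_{r_1}$. Decreasing $r_1$, we may assume that $\nabla u\neq0$ on $\dd B_{r_1}$.

For small $\xi\neq0$ the degree $\deg(\nabla u,B_{r_1},\xi)$ is a constant $d_0$, and $\nabla u$ is Lipschitz near the preimage of $\xi$. For a.e. such $\xi$, the degree is the sum of the signs of $\det M$ over the preimages. At most one preimage lies in $\Lambda$, and by \eqref{qc} each one in $\Omega$ counts $-1$. So there are at most $N=1+|d_0|$ preimages in $\Omega$. By openness, $\nabla u$ has at most $N$ zeros in $\Omega\cap B_{r_1}$. We choose $r_0$ so as to avoid them.

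Let a blow-up $v$ have a critical point $x\neq0$. Since $\nabla\phi_0(x)\neq0$, it lies in $\{v>\phi_0\}$. If $\nabla v$ vanishes on the whole component, then $v\equiv0$ as above. Otherwise $x$ is an isolated zero of $\nabla v$ with non-zero index. It then persists for the approximating functions $u_r$, a contradiction.
\end{proof}

We now introduce the hodograph variables. Let $\phi^*$ be the Legendre transform of $\phi$ near the origin, defined by $\phi^*(\nabla\phi(x))=x\cdot\nabla\phi(x)-\phi(x)$. It is $C^{2,1}$, and we take $r_0$ so small that $\nabla u(B_{r_0})$ lies in its domain. In $B_{r_0}\setminus\{0\}$ write $\xi=\nabla u=e^t(\cos\theta,\sin\theta)$, and let $\xi^\perp$ be $\xi$ rotated by $\pi/2$. Set
\begin{gather*}
W=\frac{x\cdot\xi-u-\phi^*(\xi)}{s^2},\\
W_\theta=\frac{(x-\nabla\phi^*(\xi))\cdot\xi^\perp}{s^2},\qquad W_t=\frac{(x-\nabla\phi^*(\xi))\cdot\xi}{s^2}-2W .
\end{gather*}
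These three functions of $x$ are locally Lipschitz, they vanish on $\Lambda$, and $dW=W_t\,dt+W_\theta\,d\theta$.

At points of $\Omega$ where $M\neq0$, the pair $(t,\theta)$ is a system of local coordinates. There $u^*=x\cdot\xi-u$, as a function of $\xi$, has Hessian $M^{-1}$. Hence $\tilde A(\xi):D^2u^*=0$, where $\tilde A$ is the cofactor matrix of $A$. In terms of $W$ this reads
\begin{equation}\label{hodo}
W_{tt}+(p+2)W_t+(p-1)W_{\theta\theta}+2pW=g:=-\tilde A(\xi):D^2\phi^*(\xi).
\end{equation}
We have $|g-g_0|\leq Ce^t$, where
$$
g_0(\theta)=-\tilde A(\xi):D^2\phi(0)^{-1}=-\frac{A(\xi):D^2\phi(0)}{\det D^2\phi(0)} .
$$

From now on $t$ is large and negative, so that the sets $\{s=e^t\}\cap B_{r_0}$ stay away from $\dd B_{r_0}$. Let $\gamma_t=\{s=e^t\}\cap\Omega\cap B_{r_0}$. By Sard's theorem, for a.e. $t$ this is a smooth curve on which $M\neq0$ and $\theta$ is a local coordinate. We integrate over $\gamma_t$ with respect to $|d\theta|$, and write $\|\cdot\|_t$ for the corresponding $L^2$ norm. By Lemma \ref{lem:degree}, $\gamma_t$ has length at most $2\pi N$ in this measure for a.e. $t$. By the coarea formula, integrating over $\gamma_t$ and then in $t$ is the same as integrating over $\Omega$ against $|\det M|s^{-2}dx$. Define
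$$
E(t)=\int_{\gamma_t}L,\qquad L=(p-1)W_\theta^2-W_t^2-2pW^2+2g_0W .
$$

\begin{lem}\label{lem:mono}
In the sense of distributions,
\begin{equation}\label{mono}
E'(t)=2(p+2)\|W_t\|_t^2-2\int_{\gamma_t}(g-g_0)W_t\geq(p+2)\|W_t\|_t^2-Ce^{2t}.
\end{equation}
Moreover, for all large negative $T$,
\begin{equation}\label{cacc}
\int_T^{T+1}\!\|W_{tt}\|_t^2\,dt+\int_{\{T<t<T+1\}}\!|\nabla W_t|^2dx\leq C\int_{T-1}^{T+2}\!\|W_t\|_t^2\,dt+Ce^{2T}.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of the one-form $\Xi=L\,d\theta+2(p-1)W_\theta W_t\,dt$ are locally Lipschitz and vanish on $\Lambda$. At points of $\Omega$ where $M\neq0$,
$$
d\Xi=-2W_t\big(W_{tt}+(p-1)W_{\theta\theta}+2pW-g_0\big)\,dt\wedge d\theta .
$$
Almost everywhere else $d\Xi=0$. For a test function $\eta(t)$ the form $\eta\,\Xi$ has compact support in $B_{r_0}\setminus\{0\}$, so $\int d(\eta\,\Xi)=0$. Since $dt\wedge d\theta$ has a fixed sign in $\Omega$, this identity and \eqref{hodo} give \eqref{mono}.

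Next let $Z=x\cdot\nabla u-2u$. It solves $\div(s^{p-2}A(\nabla u)\nabla Z)=0$ in $\Omega\cap\{s>0\}$. By definition of $W_t$,
\begin{equation}\label{Z}
\tilde Z:=-s^2W_t=Z+\psi(\nabla u),\qquad\psi(\xi)=\xi\cdot\nabla\phi^*(\xi)-2\phi^*(\xi),
\end{equation}
and $|\nabla\psi(\xi)|\leq C|\xi|^2$. Let $\eta(t)$ be supported in $(T-1,T+2)$ and equal to $1$ on $[T,T+1]$. Since $\tilde Z$ vanishes on $\Lambda$, we may test the equation with $\eta^2\tilde Z$. As $|\nabla\eta|\leq C|M|/s$, and $s$ is comparable to $e^T$ on the support,
$$
\int_\Omega\eta^2|\nabla\tilde Z|^2\,dx\leq C\int_{\Omega\cap\{T-1<t<T+2\}}\big(\tilde Z^2s^{-2}+s^4\big)|M|^2\,dx .
$$
Dividing by $e^{4T}$ and using \eqref{qc}, we obtain the bound for $\nabla W_t$. By \eqref{qc} again, $W_{tt}^2|\det M|s^{-2}\leq C|\nabla W_t|^2$.
\end{proof}

The next lemma is the \L ojasiewicz inequality for the cross-sections $\gamma_t$.

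\begin{lem}\label{lem:loj}
There are a finite set $\mathcal V\subset\R$ and constants $\beta\in(0,1]$, $c$, $C$, depending on $p$, $g_0$ and $N$, for which the following holds. Let $I$ be a countable disjoint union of open intervals and of circles $\R/2\pi k\mathbb Z$, $k\in\mathbb N$, of total length at most $2\pi N$. Let $W\in C^2(I)$, with $W$ and $W'$ tending to $0$ at the ends of each interval. Put
$$
F=(p-1)W''+2pW-g_0,\qquad J(W)=\int_I(p-1)W'^2-2pW^2+2g_0W .
$$
If $\|F\|_{L^2(I)}\leq c$, then $\dist(J(W),\mathcal V)\leq C\|F\|_{L^2(I)}^{1+\beta}$.
\end{lem}

\begin{proof}
Consider an interval $(a,b)$ of $I$ and let $\delta=\|F\|_{L^1(a,b)}$. Let $Y_a$ solve
\begin{equation}\label{ode}
(p-1)Y_a''+2pY_a=g_0,\qquad Y_a(a)=Y_a'(a)=0,
\end{equation}
and let $j(a,b)$ be the value of $J$ at $Y_a$ on $(a,b)$. The function $j$ is real analytic, and invariant under $(a,b)\mapsto(a+2\pi,b+2\pi)$.

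By Duhamel's formula, $R=W-Y_a$ satisfies $|R|+|R'|\leq C\delta$. In particular $|Y_a(b)|+|Y_a'(b)|\leq C\delta$. The contribution of $(a,b)$ to $J(W)$ is
$$
j(a,b)+2(p-1)Y_a'(b)R(b)+\int_a^b(p-1)R'^2-2pR^2=j(a,b)+O(\delta^2).
$$
Furthermore, $\dd_bj$ is the integrand at $b$, and $\dd_aj=2(p-1)Y_a'(b)\,\dd_aY_a(b)$. Thus $|\nabla j(a,b)|\leq C\delta$. By Proposition \ref{prop:loj} there is a finite set $\mathcal C\ni0$ such that $\dist(j(a,b),\mathcal C)\leq C\delta^{1+\beta}$. For short intervals the nearest element of $\mathcal C$ is $0$, so only a bounded number of intervals have another nearest element.

On a circle, $P=(p-1)\dd_\theta^2+2p$ is self-adjoint with closed range. If $g_0$ is not in its range, then $\|F\|_{L^2}$ is bounded below and this circle does not occur. Otherwise fix $Y$ with $PY=g_0$. Since $F=P(W-Y)$, we get
$$
|J(W)-J(Y)|=\Big|\int F\,(W-Y)\Big|\leq C\|F\|_{L^2}^2 .
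$$
There are at most $N$ circles, each with $k\leq N$. Summing over all the components gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Write $|u_r|_*=\|u_r\|_{L^2(\dd B_1)}$. If $|u_r|_*\to0$, then every blow-up vanishes. In that case $\phi_0\leq0$, so $\phi_0$ is negative definite and $u>\phi$ in a punctured neighbourhood of the origin.

Assume now that $\limsup_{r\to0}|u_r|_*>2\delta>0$, and call $r$ \emph{good} if $|u_r|_*\geq\delta$. By Lemma \ref{lem:degree} and compactness, for each annulus $\mathcal A$ centered at the origin there is $c>0$ such that
\begin{equation}\label{lower}
|\nabla u_r|\geq c\quad\text{and}\quad|D^2u_r|\leq1/c\quad\text{in }\mathcal A,\qquad\text{for all small good }r .
\end{equation}
The second bound follows from the first one on a larger annulus, by Proposition \ref{prop:classical} near $\Gamma$ and Schauder estimates elsewhere.

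\smallskip
\noindent{\bf Step 1: The energy has a limit.} The function $s$ has no local minimum in $\Omega\cap B_{r_0}$, and $s\geq c|x|$ on $\Lambda$. For small good $r$, \eqref{lower} therefore gives $s\geq c_1r$ in $B_{r_0}\setminus B_r$. If $c_1r/4<e^t<c_1r/2$, then $|x|\leq Cs$ on $\gamma_t$. So $W$, $W_t$ and $W_\theta$ are bounded there, and $|E(t)|\leq C$.

By \eqref{mono}, $E$ has a finite limit $E_\infty$ as $t\to-\infty$, and
\begin{equation}\label{D}
D(T):=\int_{-\infty}^T\|W_t\|_t^2\,dt\leq E(T)-E_\infty+Ce^{2T}.
\end{equation}

\smallskip
\noindent{\bf Step 2: Summability.} Let $a_j=D(-3j)+e^{-6j}$ and $\Delta_j=a_j-a_{j+1}$. For a.e. $t$, each component of $\gamma_t$ is either a closed curve or an arc which tends to $\Lambda$ at both ends. So Lemma \ref{lem:loj} applies on $\gamma_t$, with $J(W)=E(t)+\|W_t\|_t^2$ and
$$
F=g-g_0-W_{tt}-(p+2)W_t .
$$
By \eqref{cacc} we can pick $t_j\in(-3j-2,-3j-1)$ such that $\|F\|_{t_j}^2+\|W_t\|_{t_j}^2\leq C\Delta_j$. Thus $\dist(E(t_j),\mathcal V)\leq C\Delta_j^{(1+\beta)/2}$. It follows that $E_\infty\in\mathcal V$, and that $E_\infty$ is the point of $\mathcal V$ nearest to $E(t_j)$ for large $j$. Then \eqref{D} gives
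$$
a_{j+1}^{\,q}\leq C\Delta_j,\qquad q=\frac2{1+\beta}\in[1,2).
$$
If $a_{j+1}\geq a_j/2$, then $\Delta_j^{1/2}\leq C\Delta_ja_j^{-q/2}$. Otherwise $\Delta_j^{1/2}\leq a_j^{1/2}\leq a_j^{1-q/2}$. In both cases $\Delta_j^{1/2}\leq C(a_j^{1-q/2}-a_{j+1}^{1-q/2})$. Hence
\begin{equation}\label{sum}
\sum_j\Delta_j^{1/2}<\infty .
\end{equation}

\smallskip
\noindent{\bf Step 3: Convergence.} Let $r$ be small and good, so that $|\nabla u_r|\geq c_2$ on $\dd B_1$. Since $|\nabla u_r|\leq C|x|$, we can fix $\vartheta\in(0,1/2)$ such that $|\nabla u_r|\leq c_2/2$ on $\dd B_\vartheta$. On $\mathcal A=B_2\setminus B_\vartheta$ we then have $\int_{\mathcal A}|D^2u_r|\geq c$.

The inequality $|\det M|\geq c|M|^2$ holds in $\Omega$ by \eqref{qc}, and a.e. on $\Lambda$ by \eqref{morse}. So $|\det D^2u_r|$ is a bounded weight on $\mathcal A$ whose total mass is bounded below. Poincar\'e's inequality for $v(x)=W_t(rx)$ gives
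$$
\int_{\mathcal A}v^2\leq C\int_{\mathcal A}|\nabla v|^2+C\int_{\mathcal A}v^2|\det D^2u_r|\leq C\sum_{|3j+\log r|\leq C}\Delta_j .
$$
In the last step we used that $v$ vanishes on the contact set, together with \eqref{lower} and \eqref{cacc}.

Now $\varrho\,\dd_\varrho u_\varrho(x)=\varrho^{-2}Z(\varrho x)$, and $|Z|\leq s^2|W_t|+Cs^3$ by \eqref{Z}. Therefore
$$
\int_{r/2}^{2r}|\dd_\varrho u_\varrho|_*\,d\varrho\leq C\sum_{|3j+\log r|\leq C}\Delta_j^{1/2}.
$$
By \eqref{sum}, the part of the path $r\mapsto u_r\in L^2(\dd B_1)$ which lies in $\{|\cdot|_*\geq\delta\}$ has finite length. The path visits $\{|\cdot|_*>2\delta\}$ for arbitrarily small $r$. So it eventually stays in $\{|\cdot|_*\geq\delta\}$, and it converges to some $\bar u$.

Every blow-up is then equal to $|x|^2\bar u(x/|x|)$. All small $r$ are good, so the last statement of the theorem follows from \eqref{lower}.
\end{proof}

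\section{Application to the shape of the free boundary}
Theorem \ref{thm:unique} reduces the planar problem to the equation \eqref{ode}. In particular, the corner of \cite{FKR17} is the general behaviour at an umbilic maximum of the obstacle.

\begin{cor}\label{cor:shape}
Assume the hypotheses of Theorem \ref{thm:unique} and \eqref{conc}, and suppose that the origin is not an isolated point of $\Lambda$. Then $\{u_0>\phi_0\}$ is either $\R^2\setminus\{0\}$ or a non-empty finite union of sectors. Every limit of $y/|y|$, as $y\to0$ along $\Gamma$, lies on an edge of one of these sectors, and the first alternative does not occur.

If $D^2\phi(0)$ is a negative multiple of the identity, then each sector has opening
$$
2\pi\Big(1-\sqrt{\frac{p-1}{2p}}\Big).
$$
There is exactly one sector when $p<2$, and there are at most three when $p\geq2$.
\end{cor}

\begin{proof}
The origin lies in $\Gamma$ and is not isolated in $\Lambda$. Hence every small punctured disc meets both $\Omega$ and $\Lambda$, and so it meets $\Gamma$. Let $y_j\in\Gamma\setminus\{0\}$, $y_j\to0$ and $y_j/|y_j|\to y$. Then $u_0(y)=\phi_0(y)$. Since $|\nabla\phi(y_j)|\geq c|y_j|$, Proposition \ref{prop:classical} gives $\sup_{B_r(y)}(u_0-\phi_0)\geq cr^2$ for small $r$. So $y\in\dd\{u_0>\phi_0\}$, and $\{u_0>\phi_0\}$ is a non-empty union of sectors.

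We use the hodograph variables for $u_0$ and $\phi_0$. By homogeneity $W_t=0$ and $D^2u_0\,x=\nabla u_0\neq0$. So $\theta$ is a coordinate along each arc of $\dd B_1\cap\{u_0>\phi_0\}$. If the arc corresponds to $a<\theta<b$, then $W=Y_a$ and $Y_a(b)=Y_a'(b)=0$.

By \eqref{morse}, $\nabla\phi$ takes all directions near the origin, so \eqref{conc} shows that $g_0$ has no zero. It follows that $b-a\geq c$. The total variation of $\theta$ on $\dd B_1$ is finite, by \eqref{lower}. Hence there are finitely many sectors.

Finally, let $D^2\phi(0)=-I$, as we may after multiplying by a constant. Put $\omega=\sqrt{2p/(p-1)}$ and $\varphi=\omega(\theta-a)$. Then $g_0=p$ and $Y_a=\frac12(1-\cos\varphi)$. The contact set is reached exactly when $W=W_\theta=0$, so $b-a=2\pi/\omega$. Since $u^*=-\frac12|\xi|^2\cos\varphi$,
$$
x=\nabla u^*(\xi)=-\cos\varphi\;\xi+\frac\omega2\sin\varphi\;\xi^\perp .
$$
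As $\theta$ runs from $a$ to $b$, the vector $x$ turns by $-2\pi$ relative to the frame $(\xi,\xi^\perp)$, while the frame turns by $2\pi/\omega$. The opening is therefore $2\pi(1-1/\omega)$. It exceeds $\pi$ when $p<2$, and it exceeds $\pi/2$ for all $p$.
\end{proof}

\begin{rem}
The bound $p\leq8$ in Theorem \ref{thm:measure} enters only through the elementary inequality in Case 1, and we have no reason to think that it is sharp. The scenario to be excluded for larger $p$ is a solution whose gradient is comparable to $|x_n|$, and which keeps oscillating at all scales along $\{x_n=0\}$. This is a question of unique continuation type, which we have not been able to answer for $n\geq3$ and large $p$.
\end{rem}

\section{Appendix}
We collect the known results used above. The first part of the next proposition is found in \cite{Lin88} and \cite{CL91}. The second part is Theorem 1 in \cite{ALS15}.

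\begin{prop}\label{prop:growth}
Let $u$ solve the $p$-obstacle problem in $B_1$ with $\phi\in C^{1,1}(B_1)$. There is $\alpha>0$ such that $\|u\|_{C^{1,\alpha}(B_{1/2})}$ is bounded in terms of $n$, $p$, $\|u\|_{L^\infty(B_1)}$ and $\|\phi\|_{C^{1,1}(B_1)}$. Moreover, $\sup_{B_r(y)}(u-\phi)\leq Cr^2$ for $y\in\Gamma\cap B_{1/2}$ and $r<1/2$.
\end{prop}

Let $y\in\Gamma\cap B_{1/2}$ and $\min(|\nabla\phi(y)|,1/8)\leq r\leq1/8$. By the proposition, the function
\begin{equation}\label{rescale}
v(x)=\frac{u(y+rx)-u(y)}{r^2}
\end{equation}
is bounded in $B_2$, and hence in $C^{1,\alpha}(B_1)$, uniformly in $y$ and $r$. Suppose that $0\in\Gamma$, let $x\in\Omega\cap B_{1/4}$, and take for $y$ the nearest contact point. With $d=\dist(\cdot,\Lambda)$ we obtain
\begin{equation}\label{growth}
u-\phi\leq Cd^2,\qquad|\nabla u|\leq C(|\nabla\phi|+d)\qquad\text{in }B_{1/4}.
\end{equation}

The next statement is the classical theory, see \cite{Caf81}, at the scale where it applies. We include the argument to show that the constants are uniform.

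\begin{prop}\label{prop:classical}
Let $\phi\in C^{2,1}(\overline{B_1})$. There are $\kappa\in(0,1/2)$, $c$ and $C$ with the following property. Let $y\in\Gamma\cap B_{1/4}$ and $\ell=\min(|\nabla\phi(y)|,1/8)>0$. Then, in $B_{\kappa\ell}(y)$, both $\nabla u$ and $\nabla\phi$ differ from $\nabla\phi(y)$ by at most $\frac12|\nabla\phi(y)|$, and $|D^2u|\leq C$. If \eqref{conc} holds, then also
$$
\sup_{B_r(y)}(u-\phi)\geq cr^2,\qquad|\Omega\cap B_r(y)|\geq cr^n\qquad\text{for }r\leq\kappa\ell,
$$
and $\HH^{n-1}(\Gamma\cap B_{\kappa\ell}(y))\leq C\ell^{n-1}$. In particular, $u$ is locally $C^{1,1}$ in $\{\nabla u\neq0\}$.
\end{prop}

\begin{proof}
Let $v$ be given by \eqref{rescale} with $r=\ell$. Let $\psi$ be the rescaled obstacle and $w=v-\psi$. We have $|\nabla v(0)|\geq1$, so the $C^{1,\alpha}$ bound gives the claim on the gradients in a fixed small ball.

In that ball $A=A(\nabla v)$ is uniformly elliptic and H\"older continuous, and $v$ is a smooth solution of $A:D^2v=0$ in $\{w>0\}$. Subtract from $v$ its tangent plane at the nearest contact point. Quadratic growth and Schauder estimates then bound $D^2v$. Thus $A$ is Lipschitz.

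Under \eqref{conc}, in a smaller ball,
$$
A:D^2w=-A:D^2\psi\geq c_0/2\qquad\text{in }\{w>0\},
$$
and the right-hand side of this equation is Lipschitz. The maximum principle gives the quadratic lower bound at every free boundary point. Together with the bound on $D^2w$, this gives the density estimate.

Differentiating the equation, we see that $\div(A\nabla w_k)$ is bounded in $\{w>0\}$. Test with a cut-off function times the truncation of $w_k$ at the levels $\pm\delta$, and sum over $k$. This yields $\int_{\{|\nabla w|<\delta\}}|D^2w|^2\leq C\delta$. Since $|D^2w|\geq c$ in $\{w>0\}$, the part of $\{w>0\}$ within distance $\delta$ of the free boundary has volume at most $C\delta$. By the density estimate, the free boundary is covered by $C\delta^{1-n}$ balls of radius $\delta$.
\end{proof}

The following is a consequence of the quasiregularity of the complex gradient, see \cite{BI87} and \cite{Man88}.

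\begin{prop}\label{prop:plane}
Let $u$ be $p$-harmonic in a planar domain. Then $\nabla u$ is either constant, or an open and discrete map whose local degree is negative at every point.
\end{prop}

Finally, covering a compact set by neighbourhoods in which the gradient inequality of \L ojasiewicz \cite{Loj65} holds, one obtains the following.

\begin{prop}\label{prop:loj}
Let $j$ be real analytic in $\R^2$ and let $K\subset\R^2$ be compact. There are a finite set $\mathcal C\subset\R$ and constants $\beta\in(0,1]$ and $C$ such that $\dist(j,\mathcal C)\leq C|\nabla j|^{1+\beta}$ on $K$.
\end{prop}

\end{document}
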